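\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hb}{\widehat{b}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\distre}{\stackrel{\mathcal D}{=}}
\newcommand{\as}{\stackrel{\mathrm{a.s.}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
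\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large A pathwise proof of the limit theorems\\[2mm]
for the maximum likelihood estimator\\[2mm]
of the growth rate of a jump-type CIR process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Barczy, Ben Alaya, Kebaier and Pap found the limit laws of the maximum likelihood estimator (MLE) of the growth rate of a Cox--Ingersoll--Ross (CIR) process with subordinator jumps. We give a short proof of their results, based on an ordinary differential equation satisfied by the paths of the integrated process. Strong consistency comes first, for all values of the growth rate at once. In the subcritical and supercritical cases an integrating factor then gives the growth of the integrated process. In the critical case the rescaled integrated process is trapped between two time shifts of its limit. No convergence statement relies on Laplace transforms, moment formulas or ergodicity.
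\end{abstract}

\section{Introduction}

Consider the non-negative solution of the SDE
\begin{equation}\label{SDE}
 \dd Y_t=(a-bY_t)\,\dd t+\sigma\sqrt{Y_t}\,\dd W_t+\dd J_t,\qquad Y_0=y_0,
\end{equation}
where $a,y_0\geq0$, $b\in\RR$ and $\sigma>0$. Here $W$ is a standard Wiener process, and $J$ is an independent driftless subordinator whose L\'evy measure $m$ has a finite first moment. The total mean rate of immigration is
\[
 \theta:=a+\int_0^\infty z\,m(\dd z)<\infty .
\]
The model is called subcritical if $b>0$, critical if $b=0$ and supercritical if $b<0$. The problem is to estimate $b$ from the path $(Y_t)_{t\in[0,T]}$ when the other parameters are known.

For $m=0$ this problem was studied by Overbeck \cite{Ove} and by Ben Alaya and Kebaier \cite{BK}, and Mai \cite{Mai} considered the ergodic case with jumps. Barczy, Ben Alaya, Kebaier and Pap \cite[Theorems 5.2, 6.3 and 7.3]{BBKP} settled all three cases. The error of the MLE has a normal limit at rate $\sqrt T$, a non-normal limit at rate $T$, and a mixed normal limit at rate $\ee^{-bT/2}$, respectively. Their proof identifies $Y$ together with its integral as a two-dimensional branching process with immigration, solves the associated Riccati equations, and passes to the limit in the resulting Laplace transforms case by case. It also uses a submartingale limit, a martingale central limit theorem with random normalization, and, for strong consistency when $b>0$, exponential ergodicity under an extra condition on $m$.

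Jin, Kremer and R\"udiger \cite{JKR} later proved ergodicity without that condition. The study of local asymptotic properties by Ben Alaya, Kebaier, Pap and Tran \cite{BKPT} takes the limit theorems for $Y$ from \cite{BBKP}. We know of no other proof covering the three cases for the MLE.

Our argument rests on two ways of writing \eqref{SDE}. Put $K_t:=y_0+at+J_t$ and $A_t:=\int_0^tY_s\,\dd s$, and let $\hb_t$ be the MLE. Then, for a suitable Wiener process $B$,
\begin{equation}\label{two}
 A_t'=K_t-bA_t+\sigma B(A_t)\qquad\text{and}\qquad A_t'=K_t-\hb_tA_t .
\end{equation}
The second equation is just the formula for the MLE. Once we know that $\hb_t\to b$, it is a linear equation with a convergent coefficient, and for $b\ne0$ the growth of $A$ follows by calculus. For $b=0$ we rescale the first equation. The input $K$ is then uniformly close to $\theta t$, and a small error in this input is absorbed by a small shift of time.

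Several ingredients are known. The first equation in \eqref{two} is the Lamperti-type representation of Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU}. Comparison and stability arguments for such equations are developed there and in McCrickerd \cite{McC}. Our time-shift bound is an elementary argument of that kind, and replaces an appeal to the stability theorem of \cite{CPU}. Deducing strong consistency from $A_t\to\infty$ is standard; it is done in \cite{BBKP} for $b>0$, and Barczy et al.\ \cite{stable} obtain strong consistency in all three cases for a stable CIR model. The martingale of Section \ref{sec_mart} is the one used by Pitman and Yor \cite{PY} for squared Bessel processes, here taken conditionally on $J$. Appendix \ref{app_B} follows R\'enyi's mixing argument \cite{Ren}; see also Durrett and Resnick \cite{DR}.

The paper is arranged as follows. Section \ref{sec_prel} sets up the time change. Section \ref{sec_mart} contains one application of It\^o's formula, which serves only to identify the likelihood and the law of the supercritical limit variable. In Section \ref{sec_MLE} we derive the MLE and prove its strong consistency. Sections \ref{sec_sub}, \ref{sec_crit} and \ref{sec_super} treat the three cases, and two short appendices prove the auxiliary lemmas. No result of \cite{BBKP} is used.

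To summarize, the limit laws are those of \cite{BBKP}, and what is new is the route to them. The convergence proofs use the jumps only through $K\geq0$ and $K_t/t\to\theta$. Our only non-degeneracy assumption is $\theta>0$, which follows from the hypotheses of each of the three theorems of \cite{BBKP}. We also obtain strong consistency in the critical case, where \cite{BBKP} proves weak consistency.

\section{Preliminaries}\label{sec_prel}

The parameters are always as in \eqref{SDE}, and $\RR_+:=[0,\infty)$. The arrows $\as$, $\stoch$ and $\distr$ stand for convergence almost surely, in probability and in law as the time parameter tends to infinity. The space $C(\RR_+)$ carries the topology of locally uniform convergence, so the evaluation map $(w,s)\mapsto w(s)$ is continuous.

Equation \eqref{SDE} has a non-negative c\`adl\`ag strong solution; see Dawson and Li \cite[Theorem 6.2]{DL}. Since $J$ cancels from the difference of two solutions, the Yamada--Watanabe argument gives pathwise uniqueness in any filtration for which $W$ is a Wiener process. We work with the usual augmentation $(\cF_t)$ of $\sigma(J)\vee\sigma(W_s:s\leq t)$. Thus the whole path of $J$ is $\cF_0$-measurable, and $W$ is an $(\cF_t)$-Wiener process by independence.

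With $K$ and $A$ as above and $M_t:=\int_0^t\sqrt{Y_s}\,\dd W_s$, we have
\begin{equation}\label{basic}
 Y_t=K_t-bA_t+\sigma M_t,\qquad \langle M\rangle_t=A_t,\qquad K_t/t\as\theta,
\end{equation}
the last by the strong law of large numbers for subordinators. By right-continuity, $Y$ is everywhere the right derivative of $A$.

Besides Girsanov's theorem and the law of the iterated logarithm, we use three textbook facts about a continuous local martingale $M$ starting from $0$; see Revuz and Yor \cite[IV.1.13, IV.1.26 and V.1.6]{RY}. It is constant on the intervals where $\langle M\rangle$ is constant. It has a finite limit almost surely on $\{\langle M\rangle_\infty<\infty\}$. If $\langle M\rangle_\infty=\infty$ almost surely, then $M_t=B(\langle M\rangle_t)$ for a standard Wiener process $B$ (the Dambis--Dubins--Schwarz theorem).

\begin{Lem}\label{clock}
If $\theta>0$, then $A_t\as\infty$, and there is a standard Wiener process $B$ with $M_t=B(A_t)$ for all $t\geq0$. If $a+y_0>0$, then almost surely $A_T>0$ for all $T>0$.
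\end{Lem}

\noindent{\bf Proof.}
On $\{A_\infty<\infty\}$ both $A$ and $M$ converge, so \eqref{basic} gives $Y_t/t\to\theta>0$, which forces $A_\infty=\infty$. Hence this event is null, and $B$ exists. If $A_T=0$, then $A$ and $M$ vanish on $[0,T]$. So $Y=K$ there, and $0=A_T\geq y_0T+aT^2/2$.
\proofend

\medskip
For $r>0$ we write $B^{(r)}(s):=r^{-1/2}B(rs)$, which is again a standard Wiener process.

\section{An exponential martingale}\label{sec_mart}

\begin{Lem}\label{mart}
Let $g:[0,T]\to\RR_+$ be continuously differentiable, and suppose that $q:=bg+\frac{\sigma^2}{2}g^2-g'\geq0$. Put
\[
 L_t:=\exp\Bigl\{-\sigma\int_0^tg\,\dd M-\frac{\sigma^2}{2}\int_0^tg^2\,\dd A\Bigr\},\qquad t\in[0,T].
\]
Then $\EE(L_T\,|\,\cF_0)=1$. If $q\equiv0$, then
\begin{equation}\label{Lap}
 \EE\ee^{-g(T)Y_T}
 =\exp\Bigl\{-g(0)y_0-a\int_0^Tg(t)\,\dd t+\int_0^T\!\!\int_0^\infty(\ee^{-zg(t)}-1)\,m(\dd z)\,\dd t\Bigr\}.
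\end{equation}
\end{Lem}

\noindent{\bf Proof.}
By \eqref{basic}, $\dd(gY)=(g'-bg)\,\dd A+g\,\dd K+\sigma g\,\dd M$. Hence
\[
 L_t=\exp\Bigl\{G_t-g(t)Y_t-\int_0^tq\,\dd A\Bigr\},\qquad G_t:=g(0)y_0+\int_{(0,t]}g\,\dd K .
\]
Since $G_T$ is $\cF_0$-measurable, $\ee^{-G_T}L_t$ is a local martingale. It takes values in $(0,1]$, so it is a martingale, and $\EE(\ee^{-G_T}L_T\,|\,\cF_0)=\ee^{-G_T}$. This is the first claim. For $q\equiv0$ it gives $\EE\ee^{-g(T)Y_T}=\EE\ee^{-G_T}$, which is \eqref{Lap} by the exponential formula for the Poisson point process of jumps of $J$.
\proofend

\section{Existence, uniqueness and consistency of the MLE}\label{sec_MLE}

Let $\PP_{b,T}$ be the law of $(Y_t)_{t\in[0,T]}$ under the parameter $b$. As $J_T=\sum_{t\leq T}\Delta Y_t$, the quantity
\[
 \ell_T(\beta):=\frac{\beta}{\sigma^2}(K_T-Y_T)-\frac{\beta^2}{2\sigma^2}A_T,\qquad\beta\in\RR,
\]
is a measurable function of the observed path.

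\begin{Pro}\label{MLE}
For all $b,\beta\in\RR$ we have $\dd\PP_{\beta,T}/\dd\PP_{b,T}=\exp\{\ell_T(\beta)-\ell_T(b)\}$. Hence on $\{A_T>0\}$ the MLE exists, is unique, and is given by
\begin{equation}\label{hb}
 \hb_T=\frac{K_T-Y_T}{A_T}=b-\sigma\frac{M_T}{A_T}.
\end{equation}
\end{Pro}

\noindent{\bf Proof.}
Suppose first that $\beta\geq|b|$. Lemma \ref{mart} applies to the constant $g=(\beta-b)/\sigma^2$, for which $q=(\beta^2-b^2)/(2\sigma^2)$ and $L_T=\exp\{\ell_T(\beta)-\ell_T(b)\}$. Under the probability measure $L_T\cdot\PP$ the law of $J$ is unchanged. By Girsanov's theorem, $W_t^*:=W_t+\sigma g\int_0^t\sqrt{Y_s}\,\dd s$ is an $(\cF_t)$-Wiener process on $[0,T]$ under this measure, and so it is independent of $J$. Now $Y$ solves \eqref{SDE} with $(\beta,W^*)$ in place of $(b,W)$, so its law is $\PP_{\beta,T}$ by uniqueness. For arbitrary $b$ and $\beta$, compare both with the parameter $\max(|b|,|\beta|)$. Maximizing the quadratic $\ell_T$ and using \eqref{basic} gives \eqref{hb}.
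\proofend

\medskip
Under the hypotheses of \cite{BBKP} we have $a+y_0>0$, so $A_T>0$ almost surely. In general we set $\hb_T:=0$ on $\{A_T=0\}$. For $\theta>0$, Lemma \ref{clock} shows that this convention affects no limit statement.

\begin{Thm}\label{cons}
Let $b\in\RR$ and $\theta>0$. Then almost surely
\begin{equation}\label{rate}
 \hb_T-b=O\bigl(A_T^{-1/3}\bigr)\qquad\text{as }T\to\infty .
\end{equation}
In particular, the MLE is strongly consistent.
\end{Thm}

\noindent{\bf Proof.}
We have $\hb_T-b=-\sigma B(A_T)/A_T$ and $A_T\to\infty$, while $B(s)=O(s^{2/3})$ as $s\to\infty$ by the law of the iterated logarithm.
\proofend

\medskip
We can now integrate the equation $A'=K-\hb A$, which restates \eqref{hb}. Let $\theta>0$, and fix a path on which $K_t/t\to\theta$, $A_t\to\infty$ and \eqref{rate} hold. Choose $t_0$ with $A_{t_0}>0$. The function $t\mapsto\hb_t$ is continuous on $[t_0,\infty)$ by \eqref{hb}. With $H_t:=\int_{t_0}^t\hb_s\,\dd s$ we obtain
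\begin{equation}\label{key}
 \ee^{H_t}A_t=A_{t_0}+\int_{t_0}^t\ee^{H_s}K_s\,\dd s\quad(t\geq t_0),\qquad\text{and}\qquad \frac{H_t}{t}\to b .
\end{equation}

\section{Limit behaviour of the MLE in the subcritical case}\label{sec_sub}

\begin{Thm}\label{subA}
If $b>0$ and $\theta>0$, then $A_t/t\as\theta/b$.
\end{Thm}

\noindent{\bf Proof.}
Since $K_s\sim\theta s$ and $\hb_s\to b>0$, the integrand in \eqref{key} satisfies
\[
 \ee^{H_s}K_s\sim\frac{\theta}{b}\,(1+s\hb_s)\,\ee^{H_s}=\frac{\theta}{b}\,\frac{\dd}{\dd s}\bigl(s\ee^{H_s}\bigr).
\]
As $t\ee^{H_t}\to\infty$, integration gives $\ee^{H_t}A_t\sim(\theta/b)\,t\ee^{H_t}$.
\proofend

\begin{Thm}\label{sub}
If $b>0$ and $\theta>0$, then $\hb_T\as b$,
\[
 \sqrt T\,(\hb_T-b)\distr\cN\Bigl(0,\frac{\sigma^2b}{\theta}\Bigr)
 \qquad\text{and}\qquad
 \frac{\sqrt{A_T}}{\sigma}\,(\hb_T-b)\distr\cN(0,1).
\]
\end{Thm}

\noindent{\bf Proof.}
Consistency is Theorem \ref{cons}. By Theorem \ref{subA} and Lemma \ref{random} with $r_T=T$, the variable $\sigma^{-1}\sqrt{A_T}(\hb_T-b)=-B(A_T)/\sqrt{A_T}$ is asymptotically standard normal. Multiplying it by $\sigma\sqrt{T/A_T}\as\sigma\sqrt{b/\theta}$ gives the remaining limit.
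\proofend

\begin{Rem}
In \cite{BBKP} the variance is also written as $\sigma^2/\int y\,\pi(\dd y)$, where $\pi$ is the stationary distribution of $Y$. The two expressions agree. Indeed, start $Y$ from $\pi$. By Birkhoff's theorem the almost sure limit of $A_t/t$ has mean $\int y\,\pi(\dd y)$, and by Theorem \ref{subA}, applied conditionally on $Y_0$, this limit is $\theta/b$.
\end{Rem}

\section{Limit behaviour of the MLE in the critical case}\label{sec_crit}

Let $\cY$ be the diffusion defined by
\[
 \dd\cY_t=\theta\,\dd t+\sigma\sqrt{\cY_t}\,\dd\cW_t,\qquad\cY_0=0,
\]
where $\cW$ is a standard Wiener process, and put $\cA_t:=\int_0^t\cY_s\,\dd s$. This is a special case of \eqref{SDE}. So for $\theta>0$, Lemma \ref{clock} gives $\cA_1>0$ almost surely and a standard Wiener process $\cB$ such that
\begin{equation}\label{limODE}
 \cA_t'=\cY_t=\theta t+\sigma\cB(\cA_t),\qquad t\geq0 .
\end{equation}

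\begin{Thm}\label{critA}
If $b=0$ and $\theta>0$, then
\[
 \Bigl(\frac{\sigma M_T}{T},\frac{A_T}{T^2}\Bigr)\distr(\cY_1-\theta,\ \cA_1).
\]
\end{Thm}

\noindent{\bf Proof.}
Fix $T>0$, and put $x(t):=A_{Tt}/T^2$ and $k(t):=K_{Tt}/T$. By \eqref{basic}, the right derivative of $x$ is
\[
 x'(t)=k(t)+\sigma B^{(T^2)}(x(t)).
\]
The processes $B^{(T^2)}$ and $\cB$ have the same law. We may therefore realize the pair $(\cY,\cB)$ on an extension of the probability space in such a way that $\cB=B^{(T^2)}$: simply sample $\cY$ from its regular conditional law given $\cB$. Define
\[
 \delta=\delta_T:=\frac1T+\frac{1}{\theta T}\sup_{s\leq T}|K_s-\theta s| .
\]
Then $\delta_T\as0$, because $K$ is locally bounded and $K_s/s\to\theta$. Moreover,
\[
 \theta(t-\delta)<k(t)<\theta(t+\delta),\qquad t\in[0,1].
\]

By \eqref{limODE}, the functions $t\mapsto\cA_{t\pm\delta}$ solve the same equation as $x$, with $\theta(t\pm\delta)$ in place of $k(t)$. Suppose that $\delta<1$. Apply Lemma \ref{comp} on $[0,1]$, starting from $x(0)=0\leq\cA_\delta$, and on $[\delta,1]$, starting from $\cA_0=0\leq x(\delta)$. This gives
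\begin{equation}\label{trap}
 \cA_{1-\delta}\leq\frac{A_T}{T^2}\leq\cA_{1+\delta}.
\end{equation}
Consequently, for $\varepsilon>0$ and $d\in(0,1)$,
\[
 \PP\bigl(|A_T/T^2-\cA_1|>\varepsilon\bigr)\leq\PP(\delta_T>d)+\PP(\cA_{1+d}-\cA_{1-d}>\varepsilon).
\]
The last term does not depend on $T$, and it tends to $0$ as $d\downarrow0$ because $\cA$ is continuous. Hence the left side tends to $0$ as $T\to\infty$, and $(B^{(T^2)},A_T/T^2)\distr(\cB,\cA_1)$. Now apply the evaluation map, noting that $M_T/T=B^{(T^2)}(A_T/T^2)$ and $\sigma\cB(\cA_1)=\cY_1-\theta$.
\proofend

\begin{Thm}\label{crit}
If $b=0$ and $\theta>0$, then $\hb_T\as0$,
\[
 T\,\hb_T\distr\frac{\theta-\cY_1}{\int_0^1\cY_s\,\dd s}
 \qquad\text{and}\qquad
 \frac{\sqrt{A_T}}{\sigma}\,\hb_T\distr\frac{\theta-\cY_1}{\sigma\bigl(\int_0^1\cY_s\,\dd s\bigr)^{1/2}} .
\]
\end{Thm}

\noindent{\bf Proof.}
Consistency is Theorem \ref{cons}. By \eqref{hb},
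\[
 T\,\hb_T=-\frac{\sigma M_T/T}{A_T/T^2},\qquad
 \sqrt{A_T}\,\hb_T=-\frac{\sigma M_T/T}{(A_T/T^2)^{1/2}} .
\]
Since $\cA_1>0$ almost surely, Theorem \ref{critA} and the continuous mapping theorem give both limits.
\proofend

\section{Limit behaviour of the MLE in the supercritical case}\label{sec_super}

\begin{Thm}\label{superA}
If $b<0$ and $\theta>0$, then there is a random variable $V$ with values in $(0,\infty)$ such that
\[
 \ee^{bt}Y_t\as V\qquad\text{and}\qquad\ee^{bt}A_t\as-\frac Vb .
\]
For $u\leq0$, with $c:=\sigma^2u/(2b)\geq0$,
\begin{equation}\label{LapV}
 \EE\ee^{uV}=\exp\Bigl\{\frac{uy_0}{1+c}\Bigr\}\,(1+c)^{-2a/\sigma^2}
 \exp\Bigl\{\int_0^\infty\!\!\int_0^\infty\Bigl(\exp\Bigl\{\frac{zu\ee^{bt}}{1+c\ee^{bt}}\Bigr\}-1\Bigr)m(\dd z)\,\dd t\Bigr\}.
\end{equation}
\end{Thm}

\noindent{\bf Proof.}
The integrand in \eqref{key} is non-negative and decays exponentially, so $\ee^{H_t}A_t$ has a limit in $(0,\infty)$. In particular, $t^{-1}\log A_t\to-b>0$. By \eqref{rate}, $\hb_t-b$ then decays exponentially, so $H_t-bt$ has a finite limit. Thus $\ee^{bt}A_t$ has a limit in $(0,\infty)$, which we denote by $-V/b$. Finally, $Y_t/A_t=K_t/A_t-\hb_t\to-b$, whence $\ee^{bt}Y_t\to V$.

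To identify the law of $V$, take $g(t):=-u\ee^{bt}/(1+c\ee^{bt})$. Then
\[
 g'=bg+\frac{\sigma^2}{2}g^2,\qquad
 \int_0^\infty g(t)\,\dd t=\frac{2}{\sigma^2}\log(1+c),\qquad
 g(T)Y_T\as-uV .
\]
Letting $T\to\infty$ in \eqref{Lap} gives \eqref{LapV}, by bounded convergence on the left and monotone convergence on the right.
\proofend

\begin{Thm}\label{super}
If $b<0$ and $\theta>0$, then $\hb_T\as b$,
\[
 \ee^{-bT/2}(\hb_T-b)\distr\sigma Z\Bigl(-\frac Vb\Bigr)^{-1/2}
 \qquad\text{and}\qquad
 \frac{\sqrt{A_T}}{\sigma}\,(\hb_T-b)\distr\cN(0,1),
\]
where $V$ is as in Theorem \ref{superA} and $Z$ is a standard normal variable independent of $V$.
\end{Thm}

\noindent{\bf Proof.}
Consistency is Theorem \ref{cons}. By Theorem \ref{superA}, Lemma \ref{random} with $r_T=\ee^{-bT}$, and the symmetry of $Z$,
\[
 \Bigl(\frac{\sqrt{A_T}}{\sigma}(\hb_T-b),\ \ee^{bT}A_T\Bigr)
 =\Bigl(-\frac{B(A_T)}{\sqrt{A_T}},\ \ee^{bT}A_T\Bigr)\distr\Bigl(Z,-\frac Vb\Bigr).
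\]
Both limits follow by the continuous mapping theorem.
\proofend

\begin{Rem}
The further description of $V$ in \cite[Theorem 7.1]{BBKP} can be read off from \eqref{LapV}. Note first that the limit $V$ also exists when $\theta=0$, since $\ee^{bt}Y_t=y_0+\sigma\int_0^t\ee^{bs}\,\dd M_s$ is then a non-negative local martingale. The proof of \eqref{LapV} is unchanged, and $u\to-\infty$ gives $\PP(V=0)=\ee^{2by_0/\sigma^2}>0$. So $V$ is almost surely positive exactly when $\theta>0$.

The product form of \eqref{LapV} shows that $V\distre V_1+V_2$. Here $V_1$ and $V_2$ are independent, and are the almost sure limits of $\ee^{bt}Y_t$ in the models with $m=0$ and with $a=y_0=0$, respectively.

Next let $\cZ$ solve $\dd\cZ_t=a\,\dd t+\sigma\sqrt{\cZ_t}\,\dd\cW_t$ with $\cZ_0=y_0$. Formula \eqref{Lap} for $\cZ$, with $g(t)=-u/(1-\sigma^2u(T-t)/2)$ and $T=-1/b$, yields the first two factors of \eqref{LapV}. Hence $V_1\distre\cZ_{-1/b}$.

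Finally, for $a>0$ the middle factor of \eqref{LapV} is the Laplace transform of a gamma law, and the other two factors form the transform of $V$ for $a=0$. So $V$ is absolutely continuous when $a>0$.
\end{Rem}

\appendix
\vspace*{4mm}
\noindent{\bf\Large Appendices}

\section{A comparison lemma for differential equations}\label{app_A}

\begin{Lem}\label{comp}
Let $s<1$ and $w:\RR_+\to\RR$. Let $x,y:[s,1]\to\RR_+$ be continuous functions whose right derivatives on $[s,1)$ satisfy
\[
 x'(t)=p(t)+w(x(t)),\qquad y'(t)=q(t)+w(y(t)),\qquad p(t)<q(t).
\]
If $x(s)\leq y(s)$, then $x(1)\leq y(1)$.
\end{Lem}

\noindent{\bf Proof.}
Otherwise there is a last point $t<1$ with $x(t)=y(t)$, and $x>y$ on $(t,1]$. But the right derivative of $x-y$ at $t$ equals $p(t)-q(t)<0$, a contradiction.
\proofend

\section{A Wiener process at a large random time}\label{app_B}

\begin{Lem}\label{random}
Let $B$ be a standard Wiener process, and let $\tau_T\geq0$ and $\xi\in(0,\infty)$ be random variables on the same probability space. Suppose that $\tau_T/r_T\stoch\xi$ for some constants $r_T\to\infty$. Then
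\[
 \Bigl(\frac{B(\tau_T)}{\sqrt{\tau_T}},\frac{\tau_T}{r_T}\Bigr)\distr(Z,\xi),
\]
where $Z$ is standard normal and independent of $\xi$, and $0/0:=0$.
\end{Lem}

\noindent{\bf Proof.}
Equip $C(\RR_+)$ with its usual metric, which is dominated by the uniform distance. We claim that for every bounded Lipschitz function $f$ on $C(\RR_+)$ and every bounded random variable $\eta$,
\[
 \EE[\eta f(B^{(r)})]\to\EE\eta\,\EE f(B)\qquad\text{as }r\to\infty .
\]
Conditioning on $B$ and approximating in $L^1$, we may assume that $\eta$ is a function of $(B(s))_{s\leq n}$ for some $n$. The process $s\mapsto r^{-1/2}\bigl(B(rs)-B(\min(rs,n))\bigr)$ is independent of $\eta$, and it differs from $B^{(r)}$ by at most $r^{-1/2}\max_{s\leq n}|B(s)|$. This proves the claim.

Taking for $\eta$ bounded functions of $\xi$, and then using Slutsky's lemma, we get $(B^{(r_T)},\tau_T/r_T)\distr(B^*,\xi)$, where $B^*$ is a Wiener process independent of $\xi$. Apply the map $(w,s)\mapsto(w(s)/\sqrt s,s)$, which is continuous for $s>0$. Conditionally on $\xi$, the variable $Z:=B^*(\xi)/\sqrt\xi$ is standard normal.
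\proofend

\begin{thebibliography}{99}

\bibitem{BBKP}
\textsc{Barczy, M., Ben Alaya, M., Kebaier, A.} and \textsc{Pap, G.} (2018).
Asymptotic properties of maximum likelihood estimator for the growth rate for a jump-type CIR process based on continuous time observations.
\textit{Stochastic Processes and their Applications} \textbf{128} 1135--1164. arXiv:1609.05865.

\bibitem{stable}
\textsc{Barczy, M., Ben Alaya, M., Kebaier, A.} and \textsc{Pap, G.} (2017).
Asymptotic properties of maximum likelihood estimator for the growth rate of a stable CIR process based on continuous time observations. arXiv:1711.02140.

\bibitem{BK}
\textsc{Ben Alaya, M.} and \textsc{Kebaier, A.} (2013).
Asymptotic behavior of the maximum likelihood estimator for ergodic and nonergodic square-root diffusions.
\textit{Stochastic Analysis and Applications} \textbf{31} 552--573.

\bibitem{BKPT}
\textsc{Ben Alaya, M., Kebaier, A., Pap, G.} and \textsc{Tran, N. K.} (2019).
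Local asymptotic properties for the growth rate of a jump-type CIR process. arXiv:1903.00358.

\bibitem{CPU}
\textsc{Caballero, M. E., P\'erez Garmendia, J. L.} and \textsc{Uribe Bravo, G.} (2013).
A Lamperti-type representation of continuous-state branching processes with immigration.
\textit{The Annals of Probability} \textbf{41} 1585--1627.

\bibitem{DL}
\textsc{Dawson, D. A.} and \textsc{Li, Z.} (2006).
Skew convolution semigroups and affine Markov processes.
\textit{The Annals of Probability} \textbf{34} 1103--1142.

\bibitem{DR}
\textsc{Durrett, R. T.} and \textsc{Resnick, S. I.} (1977).
Weak convergence with random indices.
\textit{Stochastic Processes and their Applications} \textbf{5} 213--220.

\bibitem{JKR}
\textsc{Jin, P., Kremer, J.} and \textsc{R\"udiger, B.} (2017).
Moments and ergodicity of the jump-diffusion CIR process. arXiv:1709.00969.

\bibitem{Mai}
\textsc{Mai, H.} (2012).
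\textit{Drift estimation for jump diffusions: time-continuous and high-frequency observations.}
Ph.D. thesis, Humboldt-Universit\"at zu Berlin.

\bibitem{McC}
\textsc{McCrickerd, R.} (2021).
\textit{On spatially irregular ordinary differential equations and a pathwise volatility modelling framework.}
Ph.D. thesis, Imperial College London. arXiv:1902.01673.

\bibitem{Ove}
\textsc{Overbeck, L.} (1998).
Estimation for continuous branching processes.
\textit{Scandinavian Journal of Statistics} \textbf{25} 111--126.

\bibitem{PY}
\textsc{Pitman, J.} and \textsc{Yor, M.} (1982).
A decomposition of Bessel bridges.
\textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete} \textbf{59} 425--457.

\bibitem{Ren}
\textsc{R\'enyi, A.} (1960).
On the central limit theorem for the sum of a random number of independent random variables.
\textit{Acta Mathematica Academiae Scientiarum Hungaricae} \textbf{11} 97--102.

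\bibitem{RY}
\textsc{Revuz, D.} and \textsc{Yor, M.} (1999).
\textit{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.

\end{thebibliography}
\end{document}
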